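# Fractional filtration equations from the generalized exclusion with a slow barrier of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the hydrodynamic limit of the kinetically constrained generalized exclusion process with long jumps and a slow barrier, in every dimension and for every strength of the barrier. For jump exponents $\gamma\in(1,2)$, a vanishing barrier rate produces a Neumann, a nonlinear Robin or a transmission condition, and each problem has a unique bounded solution. Fast diffusions are allowed, and no kinetic lower bound is assumed. Finally, every continuous nondecreasing nonlinearity is obtained from suitable constraints, with no entropy assumption on the initial measures.

## 1. Introduction

Cardoso, Gonçalves and Nahum [CGN] asked which equations can arise as hydrodynamic limits of exclusion processes with long jumps. They derived $\partial_t\rho=\mathbb LF(\rho)$ for a class of power series $F$, where $\mathbb L$ is a fractional operator that feels a slow barrier. We show that every continuous nondecreasing $F$ occurs, and we identify the limit for all strengths of the barrier.

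### 1.1. The process

Each site of $\mathbb Z^d$ holds at most $N$ particles. A particle jumps from $x$ to $y$ at a rate proportional to $|y-x|^{-d-\gamma}$ and to a constraint that depends on the occupations near $x$ and $y$. Jumps across a fixed hyperplane carry an extra factor $\alpha_n$. Space is rescaled by $n$ and time by $n^\gamma$.

### 1.2. Comparison with previous literature

The fractional heat equation was derived in [J], and the case $F(\rho)=\rho^2$ in [CPG]. The barrier was introduced in [CGJ], for $d=1$ and linear $F$. That paper obtains Neumann and Robin conditions. For $\gamma>1$ and a barrier weaker than critical, it shows that limit points are continuous at the barrier, but leaves their uniqueness open.

The closest result is [CGN, Theorem 2.27]. It assumes an entropy bound on the initial measures, a kinetic lower bound on the rates, and a summability condition that excludes fast diffusions. If $\gamma\in(1,2)$, $\alpha_n\to0$ and $\alpha_nn^{\gamma-1}$ has a nonzero limit, it gives only tightness and a weak formulation, whose uniqueness is posed as a problem in [CGN, Remark 2.21].

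For nearest-neighbor dynamics on the one-dimensional torus, fast diffusions were derived in [GNS]. In that setting Nahum [N] obtained every positive continuous diffusivity from Bernstein polynomials, and listed vanishing diffusivities and long jumps as open problems. Without a barrier, uniqueness of bounded solutions is known for locally Lipschitz $F$ [GMP], and for solutions with integrable difference [DEJ].

### 1.3. Contributions

Theorem 2.7 concerns the model of [CGN], after a necessary correction of the rates on short bonds (Remark 2.3).

1. It gives convergence in all regimes. The open regime splits into a Robin phase and a transmission phase.
2. It needs no kinetic lower bound, and it allows every absolutely convergent series with nonnegative rates.
3. It needs no entropy bound under a logarithmic condition on the coefficients and an explicit truncation. This covers $F(\rho)=\rho^m$ for $0<m<1$.

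Theorem 2.8 gives the limit for every continuous nondecreasing $F$ and all initial measures. Proposition 2.9 answers the uniqueness problem of [CGN] in the negative: the formulation used there does not determine the solution.

The framework is the entropy method [GPV, KL]. Localizing the entropy is an idea of Fritz [F], and the Bernstein constraints are a long-jump version of those in [N]. The uniqueness proof combines Oleinik's integration in time with the Lewy–Stampacchia inequality, in the spirit of the nonlocal maximum principle of [GS].

### 1.4. Remarks and open questions

The truncation exponent in Theorem 2.7 is not claimed to be optimal, and the degree $m_n$ in Theorem 2.8 is not explicit. Like [CGN], we add a nearest-neighbor perturbation to the dynamics. It cannot be dropped in general: for $N=1$ and $F(\rho)=\rho^3$, configurations without adjacent particles would be frozen.

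### 1.5. Outline

Section 2 states the results. Section 3 analyses the integral term of Dynkin's formula and states the replacement lemmas. Sections 4, 5 and 6 treat tightness, energy estimates and the characterization of limit points. Section 7 proves the replacement lemmas. Appendix A bounds the entropy production, and Appendix B contains the analysis of the equation.

## 2. Microscopic models and main results

### 2.1. Stochastic setup

Fix $d,N\ge1$, $\gamma\in(0,2)$ and $T>0$. Configurations are $\eta\in\{0,\dots,N\}^{\mathbb Z^d}$, and $\eta^{x,y}$ results from moving a particle from $x$ to $y$. Let $p(z)=c_\gamma|z|^{-d-\gamma}$, $z\ne0$, be the jump distribution. The letter $e$ ranges over the basis $e_1,\dots,e_d$.

Write $u=(u_\star,u_d)$. If $d=1$, functions of $u_\star$ are constants, and sums or integrals over $u_\star$ are absent. The barrier $\mathbb B=\{u_d=0\}$ separates the lower side $\{u_d<0\}$ from the upper side $\{u_d\ge0\}$.

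A bond $\{x,y\}$ is *slow* if its ends lie on different sides, and *fast* otherwise. Put $\alpha^n_{x,y}=\alpha_n>0$ on slow bonds and $\alpha^n_{x,y}=1$ on fast bonds. We assume
$$\alpha_n\to\alpha\in[0,\infty)\qquad\text{and, if }\gamma>1,\qquad \alpha_nn^{\gamma-1}\to\beta\in[0,\infty].$$

The empirical measure is $\pi^n=n^{-d}\sum_x\eta(x)\delta_{x/n}$. Initial laws $\mu_n$ are *associated* to a measurable $g:\mathbb R^d\to[0,N]$ if $\langle\pi^n,G\rangle\to\langle g,G\rangle$ in $\mu_n$-probability for all $G\in C_c(\mathbb R^d)$. The product of Binomial$(N,\theta)$ laws is $\nu_\theta$.

### 2.2. Infinitesimal generator

**Definition 2.1.** A *model* is a sequence $(P_k)_{k\ge1}$, where $P_k$ is a symmetric polynomial in $k$ variables that is affine in each variable. All but finitely many $P_k$ must have the form
$$P_k(s_1,\dots,s_k)=b_k^+\prod_is_i-b_k^-\prod_i(N-s_i).\tag{2.1}$$
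For these let $\bar b_k=(|b_k^+|+|b_k^-|)N^k$, and for the others let $\bar b_k=\max_{[0,N]^k}|P_k|$. We require that $\sum_k\bar b_k<\infty$ and that $F(\rho)=\sum_kP_k(\rho,\dots,\rho)$ is not constant. The model is *polynomial* if only finitely many $P_k$ are nonzero.

The models of [CGN] are those in which every $P_k$ has the form (2.1). Let $Q_k=\partial P_k/\partial s_k$, and set
$$r^{k,e}_{x,y}=\sum_{l=0}^{k-1}Q_k\big(\eta(x-le),\dots,\eta(x-e),\eta(y+e),\dots,\eta(y+(k-1-l)e)\big).$$
The $k-1$ sites appearing in a term form its *window*. Fix integers $\ell_n\to\sup\{k:P_k\ne0\}$, and define
$$c_{x,y}=c_{y,x}=\frac1{2d}\sum_{k\le\ell_n}\sum_e\big(r^{k,e}_{x,y}+r^{k,e}_{y,x}\big),\tag{2.2}$$
with one convention: if $y-x=me$ and $0<m<\ell_n$, then $r^{k,e}_{y,x}$ is replaced by $r^{k,e}_{x,y}$. Every window then consists of distinct sites, different from $x$ and $y$.

**Definition 2.2.** Assume, as in [CGN], that $c_{x,y}\ge0$ always. The accelerated process $(\eta_t)$ has generator
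$$\mathcal L_nf=\frac{n^\gamma}N\sum_{x\ne y}p(y-x)\big[\alpha^n_{x,y}c_{x,y}+\mathbf 1_{\{\{x,y\}\text{ fast},\,|x-y|=1\}}\big]\eta(x)[N-\eta(y)]\,[f(\eta^{x,y})-f(\eta)].$$

The process exists and local functions form a core [L, Chapter I]. The $\nu_{\rho/N}$-mean of $c_{x,y}$ is the derivative of the truncated series of $F$, so $F$ is nondecreasing. Being analytic on $(0,N)$ and nonconstant, $F$ is strictly increasing.

**Remark 2.3.** The convention after (2.2) is absent from [CGN], but some correction is needed for the reversibility used there. Take $d=N=1$, $F(\rho)=\rho^3$, and particles exactly at $-1$ and $0$. Without the convention, $c_{0,1}$ equals $1/2$ before the jump from $0$ to $1$ and equals $0$ after it, so detailed balance fails. In degree at most two the uncorrected rates are reversible, and the proofs below also apply to them outside the Robin regime.

**Example 2.4.** Let $F:[0,N]\to\mathbb R$ be continuous, nondecreasing and nonconstant. Its *Bernstein model* of degree $m$ has a single nonzero polynomial,
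$$P_m(s)=\sum_{A\subset\{1,\dots,m\}}F\Big(\frac{N|A|}m\Big)\prod_{i\in A}\frac{s_i}N\prod_{i\notin A}\Big(1-\frac{s_i}N\Big).$$
Here $Q_m\ge0$ on $[0,N]^{m-1}$, because $F$ is nondecreasing. The diagonal $P_m(\rho,\dots,\rho)$ is the Bernstein polynomial of $F$, which converges uniformly to $F$.

### 2.3. Macroscopic operators

Let $J(u,v)=c_\gamma|u-v|^{-d-\gamma}$ if $u,v$ lie on the same side, and $\alpha$ times this quantity otherwise. Let $\mathcal H_\star$ consist of the functions that belong to $H^{\gamma/2}$ of each open half-space. For $\gamma>1$, let $[f]=f(\cdot,0^+)-f(\cdot,0^-)$ be the jump of the traces, and let $m_\gamma=\sum_{z_d>0}z_dp(z)<\infty$. Define
$$\mathcal E(f,G)=\frac12\iint J(u,v)[f(u)-f(v)][G(u)-G(v)]\,du\,dv+\beta m_\gamma\int[f][G]\,du_\star ,$$
where the last term is present only in the Robin regime. The regimes and the domains $\mathcal V$ of $\mathcal E$ are as follows.

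| Regime | Condition | $\mathcal V$ |
|---|---|---|
| Permeable | $\alpha>0$ | $H^{\gamma/2}(\mathbb R^d)$ |
| Neumann | $\alpha=0$, and $\gamma\le1$ or $\beta=0$ | $\mathcal H_\star$ |
| Robin | $\gamma>1$, $0<\beta<\infty$ | $\mathcal H_\star$ |
| Transmission | $\gamma>1$, $\alpha=0$, $\beta=\infty$ | $\{f\in\mathcal H_\star:[f]=0\}$ |

In each case $(\mathcal E,\mathcal V)$ is a Dirichlet form on $L^2(\mathbb R^d)$, and $\mathbb L$ denotes its generator. By the standard density and trace theorems [G, §§1.4–1.5], the transmission domain equals $H^{\gamma/2}(\mathbb R^d)$, and the following space $\mathcal C$ is dense in $\mathcal V$:

- if $\gamma>1$ and $\beta<\infty$, the functions $G^-\mathbf 1_{\{u_d<0\}}+G^+\mathbf 1_{\{u_d\ge0\}}$ with $G^\pm\in C_c^\infty(\mathbb R^d)$;
- if $\gamma\le1$ and $\alpha=0$, the space $C_c^\infty(\mathbb R^d\setminus\mathbb B)$;
- otherwise, the space $C_c^\infty(\mathbb R^d)$.

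If $f$ is bounded and locally in $\mathcal V$, then $\mathcal E(f,G)$ is well defined for compactly supported $G\in\mathcal V$. It is continuous in $G$ when the supports stay in a fixed ball.

### 2.4. Hydrodynamic equations

**Definition 2.5.** A measurable $\rho:[0,T]\times\mathbb R^d\to[0,N]$ is a *weak solution* for $(F,g)$ if $w=F(\rho)$ satisfies $\phi w\in L^2(0,T;\mathcal V)$ for all $\phi\in C_c^\infty(\mathbb R^d)$, and
$$\langle\rho_t,G\rangle=\langle g,G\rangle-\int_0^t\mathcal E(w_s,G)\,ds\tag{2.3}$$
for all $t\in[0,T]$ and all compactly supported $G\in\mathcal V$.

In the Robin regime, (2.3) says that the flux through $\mathbb B$ equals $\beta m_\gamma[F(\rho)]$. No integrability at infinity is required.

**Lemma 2.6.** *Let $F$ be continuous and nondecreasing.*

*(a) There is at most one weak solution for $(F,g)$.*

*(b) Let $F_m$ be continuous and nondecreasing, with $F_m\to F$ uniformly, and let $g_m\to g$ weakly-$*$. If $\rho^m$ are weak solutions for $(F_m,g_m)$, then $\rho^m_t\to\rho_t$ weakly-$*$, uniformly in $t$, where $\rho$ is a weak solution for $(F,g)$.*

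### 2.5. The main theorems

Let $\delta=\min\{1-\gamma/2,(\gamma-1)/6\}$ if $\gamma>1$ and $\alpha=0$. Otherwise let $\delta=1-\gamma/2$. We use either of two hypotheses.

- **(H1)** $\ell_n\le n^\delta$ for large $n$, and $\sum_k\bar b_k\log^2k<\infty$.
- **(H2)** $\sum_{n^\delta<k\le\ell_n}k\bar b_k\to0$, and $H(\mu_n|\nu_\theta)\le Cn^d$ for some $\theta\in(0,1)$.

Hypothesis (H1) does not involve $\mu_n$, and it holds for every polynomial model. The first part of (H2) holds for every model if $\ell_n\le n^\delta$, and for every $\ell_n$ if $\sum_kk\bar b_k<\infty$. Hence the hypotheses of [CGN, Theorem 2.27] imply (H2). Under either hypothesis, dominated convergence gives
$$f_n':=\sum_{k\le\ell_n}k\bar b_k=o(n^\delta).\tag{2.4}$$

**Theorem 2.7.** *Let $(\mu_n)$ be associated to $g$, and assume (H1) or (H2). Then a weak solution $\rho$ for $(F,g)$ exists and is unique, and*
$$\lim_{n\to\infty}\ \sup_{t\le T}\ \mathbb E_{\mu_n}\big|\langle\pi^n_t,G\rangle-\langle\rho_t,G\rangle\big|=0\qquad\text{for all }G\in C_c(\mathbb R^d).\tag{2.5}$$

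**Theorem 2.8.** *Let $F:[0,N]\to\mathbb R$ be continuous, nondecreasing and nonconstant. Take polynomial models with nonnegative rates, indexed by $m$, whose functions $F_m$ converge uniformly to $F$; the Bernstein models are an example. There is a sequence $m_n\to\infty$ with the following property. If model $m_n$ is used at scale $n$, then (2.5) holds for every $g$ and every $(\mu_n)$ associated to $g$, where $\rho$ is the unique weak solution for $(F,g)$.*

**Proposition 2.9.** *Let $\gamma\in(1,2)$ and $F(\rho)=\rho$. For some $g$, the problem of [CGN, Definition 2.19] has more than one weak solution.*

## 3. The integral term

From now on, constants do not depend on $n$, and inequalities hold for large $n$. Let $\Lambda_R=\mathbb Z^d\cap[-Rn,Rn]^d$. Define the weight, the current and the potential by
$$\omega_{x,y}=n^{\gamma-d}p(y-x)\alpha^n_{x,y},\qquad j_{x,y}=c_{x,y}[\eta(y)-\eta(x)],$$
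$$\Phi_x=\frac1d\sum_{k\le\ell_n}\sum_eP_k\big(\eta(x),\dots,\eta(x+(k-1)e)\big).$$
The *activity* $a_{x,y}$ is obtained from $c_{x,y}$ by replacing each $Q_k$ by $|Q_k|$, and multiplying by
$$N^{-1}\{\eta(x)[N-\eta(y)]+\eta(y)[N-\eta(x)]\}.$$
A superscript $k$ denotes the part coming from $P_k$. Thus $|j^k_{x,y}|\le a^k_{x,y}\le Ck\bar b_k$ and $|\Phi_x^k|\le\bar b_k$.

Let $G$ be compactly supported and smooth up to $\mathbb B$ on each side. Put $Y=\langle\pi^n,G\rangle$ and $\nabla_{x,y}G=G(y/n)-G(x/n)$. Then
$$\mathcal L_nY=-\sum_{\{x,y\}}\omega_{x,y}\nabla_{x,y}G\;j_{x,y}+O(n^{\gamma-2}),\tag{3.1}$$
$$0\le\mathcal L_nY^2-2Y\mathcal L_nY\le n^{-d}\sum_{\{x,y\}}\omega_{x,y}(\nabla_{x,y}G)^2a_{x,y}+O(n^{\gamma-2-d}).\tag{3.2}$$
The errors come from the nearest-neighbor perturbation; in (3.1) we sum by parts on each side.

### 3.1. Gradient property and activity

For finitely supported $h:\mathbb Z^d\to\mathbb R$, let
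$$D_k(h)=\sum_{e,u}\max_{0\le l<k}|h(u+le)-h(u)|,\qquad \|\nabla h\|_1=\sum_{e,u}|h(u+e)-h(u)|.$$
Note that $D_k(h)\le k\|\nabla h\|_1$. The first bound below shows that the activity is bounded on average, even when the rates are not. The second refines [CGN, Proposition 3.2].

**Lemma 3.1.** *For every $z\ne0$ and every configuration,*
$$\sum_x|h(x)|a^k_{x,x+z}\le C\bar b_k\big(\|h\|_1+D_k(h)\big),\qquad\Big|\sum_xh(x)\big[j^k_{x,x+z}-\Phi^k_{x+z}+\Phi^k_x\big]\Big|\le C\bar b_kD_k(h).$$

*Proof.* Fix $e$ and $u$, and let $v=u+z$. For $x=u+le$ and $y=v+le$, the $l$-th term of $r^{k,e}_{x,y}$ is
$$q_l=Q_k\big(\eta(u),\dots,\eta(u+(l-1)e),\eta(v+(l+1)e),\dots,\eta(v+(k-1)e)\big).$$
Changing the arguments of $P_k$ one at a time gives
$$\sum_{l<k}q_l[\eta(v+le)-\eta(u+le)]=P_k\big((\eta(v+ie))_{0\le i<k}\big)-P_k\big((\eta(u+ie))_{0\le i<k}\big).\tag{3.3}$$
The same identity holds for the terms of $r^{k,e}_{y,x}$, by exchanging $u$ and $v$.

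Put $\xi=\eta/N$. If $P_k$ has the form (2.1), a term of $a^k_{x,y}$ is at most
$$\bar b_k\Big[\prod\xi+\prod(1-\xi)\Big]\big[\xi(x)(1-\xi(y))+\xi(y)(1-\xi(x))\big],\tag{3.4}$$
with the products taken over its window. For $s_i\in[0,1]$, telescoping gives
$$\sum_{q\ge0}(1-s_{q+1})s_1\cdots s_q\le1.\tag{3.5}$$
Each of the four products in (3.4) contains a factor of this form. The $s_i$ are the values of $\xi$ or $1-\xi$, read forwards from $u$ or backwards from $v+(k-1)e$. So the $k$ terms attached to $u$ have total activity at most $4\bar b_k$. For the finitely many other $k$, the bound $C\bar b_k$ is trivial.

Both claims follow by grouping the terms according to $u$ and replacing $h(u+le)$ by $h(u)$. ∎

Suppose that $|h|\le1$, that $h$ is supported in a translate of $\Lambda_R$, and that $\|\nabla h\|_1\le\upsilon n^d$. Then
$$n^{-d}\sum_{k\le\ell_n}\bar b_kD_k(h)\le C_R\sum_{k\le\ell_n}\bar b_k\min\{k\upsilon,\,1+k/n\}.\tag{3.6}$$
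By (2.4), the right side is bounded, and it vanishes as $n\to\infty$ and then $\upsilon\to0$. In particular, for all $y$ and $z$,
$$\sum_{x\in y+\Lambda_R}a_{x,x+z}\le C_Rn^d.$$
Summing over $z$, we get for $G$ as above and $r>0$
$$\sum_{|x-y|\ge rn}\omega_{x,y}|\nabla_{x,y}G|\,a_{x,y}\le Cr^{-\gamma},\qquad\sum_{|x-y|\le rn}\omega_{x,y}(\nabla_{x,y}G)^2a_{x,y}\le Cr^{2-\gamma}.\tag{3.7}$$
If $G$ is discontinuous, the second sum is restricted to fast bonds.

### 3.2. Entropy production

Give each site $N$ slots, each empty or occupied. Let $\zeta$ be the configuration of slots, so that $\eta(x)=\sum_i\zeta(x,i)$. A *swap* $\sigma$ exchanges two slots $(x,i)$ and $(y,i')$ with $x\ne y$, and produces $\zeta^\sigma$. Give it the rate
$$c_\sigma=\frac{n^\gamma}Np(y-x)\big[\alpha^n_{x,y}c_{x,y}+\mathbf 1_{\{\{x,y\}\text{ fast},\,|x-y|=1\}}\big]\mathbf 1_{\{\zeta(x,i)\ne\zeta(y,i')\}}.$$
This dynamics projects onto $(\eta_t)$. Since $c_\sigma(\zeta^\sigma)=c_\sigma(\zeta)$, homogeneous Bernoulli measures are reversible. We lift $\mu_n$ by placing the particles uniformly in the slots, which preserves the relative entropy.

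**Definition 3.2.** Finite measures $\lambda_n$ on slot configurations are *admissible* if their masses are bounded and, for every $R$,
$$\Big|\sum_{\sigma\subset\Lambda_R}\int c_\sigma h_\sigma\,d\lambda_n\Big|\le C_R\,n^{d/2}\Big(\sum_{\sigma\subset\Lambda_R}\int c_\sigma h_\sigma^2\,d\lambda_n\Big)^{1/2}.\tag{3.8}$$
Here the $h_\sigma$ are arbitrary functions of the sites within distance $\ell_n$ of $\Lambda_R$ such that $h_\sigma(\zeta^\sigma)=-h_\sigma(\zeta)$.

**Proposition 3.3.** *Assume (H1) or (H2). Let $0\le s\le t\le T$, and let $\Theta_n\in[0,1]$ be measurable with respect to the process up to time $s$. Let $\psi:\mathbb R\to[1,2]$ be Lipschitz, and let $G$ be bounded with compact support. Then the measures*
$$\int f\,d\lambda_n=\mathbb E_{\mu_n}\Big[\Theta_n\int_s^t\psi(\langle\pi_\tau^n,G\rangle)f(\zeta_\tau)\,d\tau\Big]\tag{3.9}$$
*are admissible, with constants independent of $s$, $t$ and $\Theta_n$.*

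The proof is in Appendix A. We use (3.8) in two forms. First, let $h_{x,y}=-h_{y,x}$ depend only on the sites of $\Lambda_R\setminus\{x,y\}$. Take
$$h_\sigma=n^{-d}h_{x,y}[\zeta(y,i')-\zeta(x,i)],$$
multiplied by $c_{x,y}/(c_{x,y}+1)$ on fast nearest-neighbor bonds. This gives
$$\Big|\sum_{\{x,y\}\subset\Lambda_R}\omega_{x,y}\int h_{x,y}j_{x,y}\,d\lambda_n\Big|\le C_R\Big(\sum_{\{x,y\}\subset\Lambda_R}\omega_{x,y}\int h_{x,y}^2a_{x,y}\,d\lambda_n\Big)^{1/2}.\tag{3.10}$$
Second, let $E$ be a set of swaps over fast nearest-neighbor bonds of $\Lambda_R$. Let $f_\sigma$ depend on the sites of $\Lambda_R$, with $|f_\sigma|\le1$. Take $h_\sigma=\pm[f_\sigma(\zeta^\sigma)-f_\sigma(\zeta)]/c_\sigma$, with $0/0=0$. Since $c_\sigma\ge cn^\gamma$ whenever $\zeta^\sigma\ne\zeta$,
$$\sum_{\sigma\in E}\Big|\int[f_\sigma(\zeta^\sigma)-f_\sigma(\zeta)]\,d\lambda_n\Big|\le C_R\,n^{(d-\gamma)/2}|E|^{1/2}.\tag{3.11}$$

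### 3.3. Replacement lemmas

Fix a continuous probability density $\iota$ supported in $\{1<|u|<2\}$, and let $\iota_\varepsilon=\varepsilon^{-d}\iota(\cdot/\varepsilon)$. Put $w^{n,\varepsilon}=F(\pi^n*\iota_\varepsilon)$, where $F$ is extended by a constant beyond $N$. In both lemmas $(\lambda_n)$ is admissible.

**Lemma 3.4 (Replacement in the bulk).** *(a) If $H$ is bounded, compactly supported and almost everywhere continuous, then*
$$\lim_{\varepsilon\to0}\varlimsup_{n\to\infty}\int\Big|n^{-d}\sum_xH(\tfrac xn)\Phi_x-\langle w^{n,\varepsilon},H\rangle\Big|\,d\lambda_n=0.$$
*(b) For all $R,r>0$, with $C_R$ independent of $r$,*
$$\varlimsup_{\varepsilon\to0}\varlimsup_{n\to\infty}\int\iint_{|u|,|v|\le R,\ |u-v|>r}J(u,v)[w^{n,\varepsilon}(u)-w^{n,\varepsilon}(v)]^2\,du\,dv\,d\lambda_n\le C_R.$$

For $z_d>0$, the bond $\{x,x+z\}$ is slow exactly when $x\in S_z=\{x:-z_d\le x_d<0\}$.

**Lemma 3.5 (Replacement at the barrier).** *Let $\gamma>1$ and $\alpha=0$.*

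*(a) Uniformly over $z$ with $z_d>0$,*
$$n^{1-d}\sum_{x\in S_z,\ |x_\star|\le Rn}\int a_{x,x+z}\,d\lambda_n\le C_R|z|.$$
*(b) Let $H\in C_c^\infty(\mathbb R^{d-1})$ and $H_\varepsilon(u)=\varepsilon^{-1}H(u_\star)\operatorname{sgn}(u_d)\mathbf 1_{\{\varepsilon\le|u_d|<2\varepsilon\}}$. For fixed $z$ with $z_d>0$,*
$$\lim_{\varepsilon\to0}\varlimsup_{n\to\infty}\Big|\int\Big\{n^{1-d}\sum_{x\in S_z}H(\tfrac{x_\star}n)j_{x,x+z}-z_d\,n^{-d}\sum_xH_\varepsilon(\tfrac xn)\Phi_x\Big\}d\lambda_n\Big|=0.$$

## 4. Tightness

**Proposition 4.1.** *For $G\in C_c^\infty(\mathbb R^d)$ and $s\le t$, we have $\mathbb E_{\mu_n}[(Y_t-Y_s)^2]\le C\sqrt{t-s}$.*

*Proof.* By Dynkin's formula, (3.2) and (3.7), the left side equals
$$2\,\mathbb E_{\mu_n}\int_s^t(Y_\tau-Y_s)\mathcal L_nY(\eta_\tau)\,d\tau+O(n^{-d}(t-s)).$$
Since $Y$ is bounded, the first term is a linear combination, with bounded coefficients, of integrals $\int\mathcal L_nY\,d\lambda_n$ with $\lambda_n$ as in (3.9). These measures have mass at most $2(t-s)$. By (3.7), the bonds of length at least $n$ in (3.1) contribute $O(t-s)$. By (3.10) and (3.7), the other bonds contribute $O(\sqrt{t-s})$. ∎

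The $\pi^n_t$ lie in a compact metrizable set of Radon measures. By Proposition 4.1 and a diagonal argument, every subsequence has a further subsequence along which the finite-dimensional distributions converge. The limit $(\pi_t)$ is stochastically continuous, and we take a progressively measurable version. Approximation by Riemann sums shows that time integrals of continuous functionals of $\pi^n_t$ converge jointly with these distributions.

Since $\eta\le N$, we have $\pi_t=\rho_t\,du$ with $0\le\rho_t\le N$ and $\rho_0=g$. For the same reason, $\langle\pi^n_t,G\rangle$ with $G\in\mathcal C$ is, as $n\to\infty$, uniformly approximable by continuous functionals. We fix such a subsequence, and put $w=F(\rho)$.

## 5. Energy estimates

In (3.9), let $\Theta_n$ be a continuous function $\Theta$ of the empirical measure at finitely many times not exceeding $s$, and let $G\in\mathcal C$. Write
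$$\mathsf E[K]=\mathbb E\Big[\Theta\int_s^t\psi(\langle\rho_\tau,G\rangle)K_\tau\,d\tau\Big].$$
Since $\rho_\tau*\iota_\varepsilon\to\rho_\tau$ in $L^1_{\rm loc}$, Lemma 3.4(a) gives
$$\int n^{-d}\sum_xH(\tfrac xn)\Phi_x\,d\lambda_n\longrightarrow\mathsf E[\langle w,H\rangle].\tag{5.1}$$

**Proposition 5.1.** *Almost surely, $\phi w\in L^2(0,T;\mathcal V)$ for all $\phi\in C_c^\infty(\mathbb R^d)$. Moreover, $\mathbb E\int_0^T\|\phi w_t\|_{\mathcal V}^2\,dt<\infty$.*

*Proof.* In Lemma 3.4(b), let $n\to\infty$, then $\varepsilon\to0$, then $r\to0$. Fatou's lemma gives
$$\mathbb E\int_0^T\iint_{|u|,|v|\le R}J(u,v)[w_t(u)-w_t(v)]^2\,du\,dv\,dt<\infty.$$
As $w$ is bounded, this proves the claim, except for the condition $[w]=0$ in the transmission regime.

Let $\gamma>1$ and $\alpha=0$. By the trace theorem, $\langle w_\tau,H_\varepsilon\rangle\to\int H[w_\tau]\,du_\star$, boundedly. Hence (5.1) and Lemma 3.5(b) give
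$$\int n^{1-d}\sum_{x\in S_z}H(\tfrac{x_\star}n)j_{x,x+z}\,d\lambda_n\longrightarrow z_d\,\mathsf E\Big[\int H[w]\,du_\star\Big].\tag{5.2}$$
Take $z=2e_d$, and apply (3.10) with $h_{x,x+z}=n^{1-d}H(x_\star/n)/\omega_{x,x+z}$ for $x\in S_z$. By Lemma 3.5(a), the left side of (5.2) is $O((\alpha_nn^{\gamma-1})^{-1/2})$.

Suppose that $\beta=\infty$, and take $\psi=1$. Then $K_\tau=\int H[w_\tau]\,du_\star$ satisfies $\mathbb E[\Theta\int_s^tK_\tau\,d\tau]=0$. By a monotone class argument, this holds for every bounded $\Theta$ determined by the past up to time $s$. Therefore
$$\mathbb E\Big(\int_0^tK_\tau\,d\tau\Big)^2=2\int_0^t\mathbb E\Big[K_s\int_s^tK_\tau\,d\tau\Big]ds=0.$$
Letting $t$ and $H$ range over countable dense sets, we get $[w]=0$. ∎

## 6. Characterization of limit points

**Proposition 6.1.** *For $G\in\mathcal C$ and $\lambda_n$ as in Section 5, $\int\mathcal L_nY\,d\lambda_n\to-\mathsf E[\mathcal E(w,G)]$.*

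*Proof.* Fix $\varepsilon\in(0,1)$, and split the sum in (3.1) by the length of the bond.

*Long bonds.* Those with $|x-y|\ge n/\varepsilon$ contribute $O(\varepsilon^\gamma)$, by (3.7).

*Intermediate bonds.* For $\varepsilon n<|z|<n/\varepsilon$, the function $h(x)=n^{2d}\omega_{x,x+z}\nabla_{x,x+z}G$ is bounded, and $\|\nabla h\|_1=O(n^{d-1})$. By Lemma 3.1 and (3.6), we may replace $j_{x,y}$ by $\Phi_y-\Phi_x$. The sum becomes $n^{-d}\sum_xH(x/n)\Phi_x+o(1)$, where
$$H(u)=\int_{\varepsilon<|u-v|<1/\varepsilon}J(u,v)[G(u)-G(v)]\,dv.$$
Now (5.1) applies. As $\varepsilon\to0$, Proposition 5.1 shows that $\mathsf E[\langle w,H\rangle]$ tends to the $\mathsf E$-mean of the double integral in $\mathcal E(w,G)$.

*Short bonds.* Those with $|x-y|\le\varepsilon n$ contribute $O(\varepsilon^{1-\gamma/2})$, by (3.10) and (3.7). The only exception is formed by the slow bonds when $\gamma>1$ and $\beta<\infty$, since $G$ may then be discontinuous. Their contribution is
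$$\alpha_nn^{\gamma-1}\sum_{z_d>0,\ |z|\le\varepsilon n}p(z)\int n^{1-d}\sum_{x\in S_z}\nabla_{x,x+z}G\;j_{x,x+z}\,d\lambda_n.$$
By Lemma 3.5(a), the term with index $z$ is at most $Cp(z)|z|$ in absolute value, which is summable. For fixed $z$, we have $\nabla_{x,x+z}G=[G](x_\star/n)+O(1/n)$. By (5.2) and dominated convergence, the display tends to $\beta m_\gamma\mathsf E[\int[G][w]\,du_\star]$. ∎

*Proof of Theorem 2.7.* Let $G\in\mathcal C$. The right side of (3.2) tends to zero uniformly. This follows from (3.7), except for the slow bonds when $G$ is discontinuous. Those contribute $O(n^{-d}\alpha_nn^{\gamma-1}f_n')$, which vanishes by (2.4).

In the limit, put $Y_t=\langle\rho_t,G\rangle$, $A_t=\mathcal E(w_t,G)$ and $I_t=\int_0^tA_\tau\,d\tau$. Proposition 6.1 extends by linearity to affine $\psi$. Dynkin's formula then shows that
$$Y_t+I_t\qquad\text{and}\qquad Y_t^2+2\int_0^tY_\tau A_\tau\,d\tau$$
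are martingales. Let $B_t=\mathbb E\int_0^t(Y_\tau-Y_0)A_\tau\,d\tau$. The two martingale properties give
$$\mathbb E(Y_t-Y_0)^2=-2B_t,\qquad\mathbb E[I_t(Y_t-Y_0)]=B_t-\tfrac12\mathbb EI_t^2.$$
Hence $\mathbb E(Y_t-Y_0+I_t)^2=0$. So (2.3) holds almost surely for each $t$ and each $G\in\mathcal C$.

Take a countable dense family of such $G$, and apply Fubini's theorem. Almost surely, $\rho$ agrees for almost every $t$ with a weak solution, namely the weakly continuous function defined by the right side of (2.3). For each fixed $t$, $\rho_t$ equals that solution almost surely.

By Lemma 2.6(a), the limit is deterministic and does not depend on the subsequence. Proposition 4.1 makes the convergence uniform in $t$. ∎

*Proof of Theorem 2.8.* Let $S^m_tg$ be the solution for $(F_m,g)$ given by Theorem 2.7. By Lemma 2.6, the solution $S_tg$ for $(F,g)$ exists and is unique. Let $\mathrm d$ be a bounded metric for vague convergence, and put $g^n_\eta(u)=\eta(\lfloor nu\rfloor)$. For model $m$, define
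$$\Delta_{m,n}=\sup_\eta\ \sup_{t\le T}\ \mathbb E_\eta\,\mathrm d(\pi^n_t,S_t^mg^n_\eta).$$

For fixed $m$, we claim that $\Delta_{m,n}\to0$. Otherwise, take nearly maximizing configurations $\eta_n$, and a subsequence along which $g^n_{\eta_n}$ converges weakly-$*$ to some $g$. Theorem 2.7 under (H1) and Lemma 2.6(b) show that both arguments of $\mathrm d$ approach $S^m_tg$, a contradiction.

Choose $m_n\to\infty$ so slowly that $\Delta_{m_n,n}\to0$. If $(\mu_n)$ is associated to $g$, then $g^n_\eta\to g$ weakly-$*$ in probability. By Lemma 2.6(b), $\sup_t\mathrm d(S_t^{m_n}g^n_\eta,S_tg)\to0$ in probability. This gives (2.5). ∎

## 7. Proof of the replacement lemmas

### 7.1. One-block estimate

Let $\eta^M(x)$ and $\Phi^{(M)}_x$ be the averages of $\eta$ and $\Phi$ over the cube of radius $M$ around $x$. Put $w^M_x=F(\eta^M(x))$. We claim that
$$\lim_{m\to\infty}\varlimsup_{M\to\infty}\varlimsup_{n\to\infty}\int n^{-d}\sum_{x\in\Lambda_R}|\Phi_x^{(m)}-w_x^M|\,d\lambda_n=0.\tag{7.1}$$

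Average the translates of $\lambda_n$ over $\Lambda_R$. By (3.11), and because slow nearest-neighbor bonds have vanishing density, every limit point is invariant under all nearest-neighbor swaps. It is therefore exchangeable, and hence a mixture of Bernoulli product measures by de Finetti's theorem. As $n\to\infty$, $\Phi_0$ converges uniformly to a continuous function whose mean at density $\rho$ is $F(\rho)$. The ergodic theorem gives (7.1).

We also have $|\sum_xh(x)(\Phi_x-\Phi_x^{(m)})|\le Cm\|\nabla h\|_1$. Consider random functions $h$ that are uniformly bounded and supported in $\Lambda_R$, and such that $n^{-d}\|\nabla h\|_1$ vanishes uniformly as $n\to\infty$ and then $M\to\infty$. In the same limit, uniformly over such $h$,
$$\int\Big|n^{-d}\sum_xh(x)(\Phi_x-w_x^M)\Big|\,d\lambda_n\longrightarrow0.\tag{7.2}$$

### 7.2. Two-blocks estimate

Fix $r>0$. In this paragraph and the next, sums run over $\{x,y\}\subset\Lambda_R$ with $|x-y|>rn$, and $o(1)$ refers to $n\to\infty$ followed by $M\to\infty$. Put
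$$g_{x,y}=w_y^M-w_x^M,\qquad\Sigma=\int\sum\omega_{x,y}g_{x,y}^2\,d\lambda_n.$$
We have $\omega_{x,y}\le C_rn^{-2d}$. Also, $w^M_x$ changes by $o(1)$, uniformly, when $x$ moves by one step. So Lemma 3.1, (3.6) and (7.2), applied for each $z=y-x$, give
$$\int\sum\omega_{x,y}g_{x,y}j_{x,y}\,d\lambda_n=\Sigma+o(1),\qquad\int\sum\omega_{x,y}g_{x,y}^2a_{x,y}\,d\lambda_n\le C\Sigma+o(1).$$

Evaluating $g_{x,y}$ with $\eta(x)=\eta(y)=0$ changes it by $o(1)$ and makes (3.10) applicable. Hence $\Sigma\le C_R\sqrt{\Sigma+o(1)}+o(1)$, so that
$$\varlimsup_{M\to\infty}\varlimsup_{n\to\infty}\Sigma\le C_R\qquad\text{independently of }r.\tag{7.3}$$

If $|x_d|>2\varepsilon n$, then $n^{-2d}\iota_\varepsilon((x-y)/n)\le C\varepsilon^\gamma\omega_{x,y}$. By (7.3), the average of $(w^M_x-w^M_y)^2$ over such $x\in\Lambda_R$, with weight $\iota_\varepsilon$ in $y$, is $O(\varepsilon^\gamma)$ in the limit.

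Since $F$ is continuous and strictly increasing, for each $\kappa>0$ there is $C_\kappa$ with
$$|a-b|\le\kappa+C_\kappa[F(a)-F(b)]^2.$$
Thus $\eta^M(x)$ is close in the mean to $n^{-d}\sum_y\iota_\varepsilon((x-y)/n)\eta^M(y)$, which equals $\pi^n*\iota_\varepsilon(x/n)+o(1)$. The strip $|x_d|\le2\varepsilon n$ has relative volume $O(\varepsilon)$. We conclude that
$$\lim_{\varepsilon\to0}\varlimsup_{M\to\infty}\varlimsup_{n\to\infty}\int n^{-d}\sum_{x\in\Lambda_R}|w^M_x-w^{n,\varepsilon}(\tfrac xn)|\,d\lambda_n=0.\tag{7.4}$$
Lemma 3.4(a) follows from (7.2) and (7.4). Lemma 3.4(b) follows from (7.3) and (7.4). ∎

### 7.3. Proof of Lemma 3.5

Let $L=\lfloor n^\delta\rfloor$ and $X_z=\{x\in S_z:x_\star=0\}$. For a local function $f$, write
$$\langle\!\langle f\rangle\!\rangle=n^{1-d}\sum_{x_\star}H(\tfrac{x_\star}n)\int f\big(\eta(\cdot+(x_\star,0))\big)\,d\lambda_n.$$

**Step 1: moving sites.** Let $|f|\le1$ depend on at most $k+1$ sites in the cube of radius $r\le n$ around the origin. Let $f'$ result from moving these sites to distinct sites of the cube, each staying on its own side. This takes $O(kr)$ fast nearest-neighbor swaps. Apply (3.11) to the $O(n^{d-1})$ horizontal translates of each swap. We get
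$$|\langle\!\langle f-f'\rangle\!\rangle|\le Ckr\,n^{(1-\gamma)/2}.\tag{7.5}$$

**Step 2: counting windows.** Fix $e$, and consider the $kz_d$ terms of $r^{k,e}_{x,x+z}$ with $x\in X_z$. We claim that, for each $0\le q<k$, exactly $z_d$ of them have $q$ window sites on the upper side. The same holds for $r^{k,e}_{x+z,x}$.

For $e\ne e_d$ this is clear. For $e=e_d$, apply the algebraic identity (3.3) with $P_k=\prod_is_i$ to the profile equal to $a$ on the lower side and $b$ on the upper side. Summing over $u$ on the vertical axis gives
$$(b-a)\sum_{\text{terms}}a^{k-1-q}b^q=z_d(b^k-a^k).$$
Comparing coefficients proves the claim.

**Step 3: activity.** Take $H\ge0$. We show that
$$\Big\langle\!\Big\langle\sum_{x\in X_z}a^k_{x,x+z}\Big\rangle\!\Big\rangle\le C\bar b_k|z|\qquad\text{for }k\le L.\tag{7.6}$$
This is trivial for the finitely many $k$ not of the form (2.1). If $|z|\ge k$, it follows from Lemma 3.1 with $h(x)=H(x_\star/n)\mathbf 1_{S_z}(x)$, since $\|h\|_1+D_k(h)\le Cn^{d-1}(z_d+k)$.

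Let $|z|<k$, and put $y=x+z$. Each of the four products in (3.4) contains, for $v=x$ or $v=y$, a factor
$$(1-\xi(v))\prod_{v'}\xi(v')\qquad\text{or}\qquad\xi(v)\prod_{v'}(1-\xi(v')),$$
where $v'$ runs over the window sites on the side of $v$. Bound the other factors by $1$. If there are $q$ such sites, move them to $v_1,\dots,v_q$, and move $v$ to $v_{q+1}$. Here $v_i=\pm ie_d$, according to the side.

By Step 2 and (3.5), the moved products add up to at most $Cz_d$. By (7.5), the total error is at most $Cz_dk^3n^{(1-\gamma)/2}\le Cz_d$, because $\delta\le(\gamma-1)/6$. This proves (7.6).

For $k>L$ we use $a^k\le Ck\bar b_k$, together with $\sum_{L<k\le\ell_n}k\bar b_k\to0$. Part (a) follows. We also see that the degrees $k>K$ contribute at most $C|z|(\sum_{k>K}\bar b_k+o(1))$.

**Step 4: the microscopic flux.** Fix $z$ and $k$. Let $\mathfrak p(q)$ be $\langle\!\langle P_k\rangle\!\rangle$, with $P_k$ evaluated at $q$ fixed upper sites and $k-q$ fixed lower sites, all distinct.

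A term of $j^k_{x,x+z}$ is, up to the factor $1/(2d)$, the difference
$$P_k(\text{window},\eta(x+z))-P_k(\text{window},\eta(x)).$$
If its window has $q$ upper sites, then by symmetry of $P_k$ and (7.5) this difference has mean $\mathfrak p(q+1)-\mathfrak p(q)+o(1)$. By Step 2,
$$\Big\langle\!\Big\langle\sum_{x\in X_z}j^k_{x,x+z}\Big\rangle\!\Big\rangle=z_d[\mathfrak p(k)-\mathfrak p(0)]+o(1).$$
Again by (7.5), uniformly for $L\le s<2L$, we have $\langle\!\langle\Phi^k_{se_d}\rangle\!\rangle=\mathfrak p(k)+o(1)$ and $\langle\!\langle\Phi^k_{-se_d}\rangle\!\rangle=\mathfrak p(0)+o(1)$.

Let $\varphi^\pm_r$ be the average of $\langle\!\langle\Phi_{\pm se_d}\rangle\!\rangle$ over $r\le s<2r$. Summing over $k$, with the tail controlled by Step 3, we obtain
$$\Big\langle\!\Big\langle\sum_{x\in X_z}j_{x,x+z}\Big\rangle\!\Big\rangle=z_d(\varphi_L^+-\varphi_L^-)+o(1).\tag{7.7}$$

**Step 5: from scale $L$ to scale $\varepsilon n$.** Let $L\le r\le r'\le2r$ with $r\le n$. Consider the pairs $(x,y)$ with
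$$r\le x_d<2r,\qquad r'\le y_d<2r',\qquad|x_\star-y_\star|_\infty\le r.$$
The corresponding bonds are fast. Put $Z=n^{d-1}rr'(2r+1)^{d-1}$ and $\mathcal J=Z^{-1}\sum H(x_\star/n)j_{x,y}$, with $j_{x,x}=0$.

There are $O(r^d)$ values of $z=y-x$. For each, the weight $h(x)$ in $Z\mathcal J$ satisfies $\|h\|_1\le Cn^{d-1}r$ and $\|\nabla h\|_1\le Cn^{d-1}$. Lemma 3.1 and $f_n'\le r$ therefore give
$$\int\mathcal J\,d\lambda_n=\varphi^+_{r'}-\varphi^+_r+O\Big(\frac{f_n'}r+\frac rn\Big),\qquad\sum H(\tfrac{x_\star}n)^2a_{x,y}\le CZ.$$
On these bonds $\omega_{x,y}\ge cn^{\gamma-d}r^{-d-\gamma}$. So (3.10) yields
$$\Big|\int\mathcal J\,d\lambda_n\Big|^2\le CZ^{-1}n^{d-\gamma}r^{d+\gamma}\le C(r/n)^{\gamma-1}.$$

The lower side is treated in the same way. Pass from $L$ to $\lfloor\varepsilon n\rfloor$ by doubling the scale at every step but the last. This gives
$$|\varphi^\pm_L-\varphi^\pm_{\lfloor\varepsilon n\rfloor}|\le C\varepsilon^{(\gamma-1)/2}+Cf_n'/L.$$
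The last term vanishes by (2.4). Together with (7.7), this proves part (b). ∎

## Appendix A. Proof of Proposition 3.3

First take $\psi=1$. The measures $\mu_\tau=\mathbb E_{\mu_n}[\Theta_n;\zeta_{s+\tau}\in\cdot]$ evolve under the semigroup of the process.

Let $\nu$ be a homogeneous Bernoulli product measure. For a density $f$ with respect to $\nu$, write $f^\sigma(\zeta)=f(\zeta^\sigma)$ and
$$\mathcal D_\sigma(f)=\tfrac12\int c_\sigma(\sqrt{f^\sigma}-\sqrt f)^2\,d\nu.$$
If $h^\sigma=-h$, then
$$\int c_\sigma hf\,d\nu=\int_{\{h>0\}}c_\sigma h(f-f^\sigma)\,d\nu\le2\,\mathcal D_\sigma(f)^{1/2}\Big(\int c_\sigma h_+^2f\,d\nu\Big)^{1/2},\tag{A.1}$$
because $f-f^\sigma\le2\sqrt f(\sqrt f-\sqrt{f^\sigma})$. So (3.8) follows from a bound $O(n^d)$ on the time integral of $\sum_{\sigma\subset\Lambda_R}\mathcal D_\sigma$. We may use the marginal on any set that contains the sites within distance $\ell_n$ of $\Lambda_R$.

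**Under (H2).** Let $\nu$ have parameter $\theta$, and let $f_\tau$ be the density of $\mu_\tau$. The measure $\mu_0$ is dominated by the law of $\zeta_s$, whose entropy is at most $Cn^d$. Hence $\int f_0\log f_0\,d\nu\le Cn^d+1$.

If only finitely many swaps are switched on, the usual computation gives
$$\frac d{d\tau}\int f_\tau\log f_\tau\,d\nu\le-4\sum_\sigma\mathcal D_\sigma(f_\tau).$$
Since the entropy is at least $-1$, (3.8) holds for these approximations, with a uniform constant. It involves only local functions, so it passes to the full dynamics by the Trotter–Kurtz theorem.

**Under (H1).** Let $\nu$ have parameter $1/2$. We prove the bound for every initial probability measure $\mu_0$; the general case follows by homogeneity. Mixing $\mu_0$ with a small multiple of the invariant measure $\nu$, we may assume that all marginal densities are bounded below.

Let $\phi:\mathbb R^d\to[0,1]$ be Lipschitz, equal to $1$ on $[-R-1,R+1]^d$, and supported in $[-R-2,R+2]^d$. For $0<\kappa<1$, let $f_\kappa$ be the density of the marginal of $\mu_\tau$ on $\{x:\phi(x/n)^2>\kappa\}$. Its entropy lies in $[0,Cn^d]$ and has time derivative $\sum_\sigma T_{\sigma,\kappa}$, where
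$$T_{\sigma,\kappa}=\int c_\sigma\log X_{\sigma,\kappa}\,d\mu_\tau,\qquad X_{\sigma,\kappa}=f_\kappa^\sigma/f_\kappa.$$

For $\sigma$ over $\{x,y\}$, let $\phi_-$ and $\phi_+$ be the minimum and the maximum of $\phi(\cdot/n)$ over the sites within distance $\ell_n$ of $x$ or $y$. Put
$$K_\sigma=\sup_\kappa\int c_\sigma\big(\log_+X_{\sigma,\kappa}+\log_+^2X_{\sigma,\kappa}\big)d\mu_\tau,\qquad\bar{\mathcal D}_\sigma=\phi_-^{-2}\int_0^{\phi_-^2}\mathcal D_\sigma(f_\kappa)\,d\kappa.$$
There are three ranges of $\kappa$.

- If $\kappa\ge\phi_+^2$, then $T_{\sigma,\kappa}=0$.
- If $\kappa<\phi_-^2$, then $T_{\sigma,\kappa}\le-4\mathcal D_\sigma(f_\kappa)$, by $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$.
- In between, $T_{\sigma,\kappa}\le K_\sigma$. If $\phi_->0$, we also have $T_{\sigma,\kappa}\le2(\bar{\mathcal D}_\sigma K_\sigma)^{1/2}$. This is (A.1) with $h=\log X_{\sigma,\kappa}$ and $f=f_{\kappa'}$, averaged over $\kappa'<\phi_-^2$.

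If $\phi_+>2\phi_-$, use the first bound in the last range, together with $\phi_+^2\le4(\phi_+-\phi_-)^2$. Otherwise use the second bound, together with $\phi_+^2-\phi_-^2\le3\phi_-(\phi_+-\phi_-)$ and Young's inequality. In both cases,
$$\int_0^1T_{\sigma,\kappa}\,d\kappa\le-\int_0^{\phi_-^2}\mathcal D_\sigma(f_\kappa)\,d\kappa+4(\phi_+-\phi_-)^2K_\sigma.\tag{A.2}$$

It remains to estimate $K_\sigma$. On the observed sites, $\sigma$ acts as a swap, or changes at most one slot. Hence $\int X_{\sigma,\kappa}\,d\mu_\tau\le2$. Distinguishing $X\le k^2$ from $X>k^2$, we find
$$\log_+X+\log_+^2X\le C\log^2(k+1)+CX/k.$$
Since $c_\sigma\le Cn^\gamma p(y-x)(1+\sum_ka^k_{x,y})$ and $a^k_{x,y}\le Ck\bar b_k$, it follows that
$$K_\sigma\le Cn^\gamma p(y-x)\Big(1+\sum_{k\le\ell_n}\log^2(k+1)\int a^k_{x,y}\,d\mu_\tau\Big).$$
Lemma 3.1 and (H1), including $\ell_n\le n^{1-\gamma/2}$, now give
$$\sum_\sigma(\phi_+-\phi_-)^2K_\sigma\le Cn^{d+\gamma}\sum_zp(z)\min\Big\{1,\frac{(|z|+\ell_n)^2}{n^2}\Big\}\le Cn^d.$$
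Sum (A.2) over $\sigma$ and integrate in time. Since $\phi_-=1$ for $\sigma\subset\Lambda_R$,
$$\int_0^T\int_0^1\sum_{\sigma\subset\Lambda_R}\mathcal D_\sigma(f_\kappa)\,d\kappa\,d\tau\le Cn^d,$$
which is the required bound.

**General $\psi$.** Let $\Psi=\psi(\langle\pi^n,G\rangle)$, and take $R$ so large that $\Psi$ depends only on $\Lambda_R$. Write
$$h_\sigma\Psi=\tfrac12h_\sigma(\Psi+\Psi^\sigma)+\tfrac12h_\sigma(\Psi-\Psi^\sigma).$$
The first term is antisymmetric, so the case $\psi=1$ applies to it. For the second, use the Cauchy–Schwarz inequality and
$$\sum_{\sigma\subset\Lambda_R}c_\sigma(\Psi-\Psi^\sigma)^2\le Cn^{d+\gamma}n^{-2d}\le Cn^d.$$
Since $1\le\Psi\le2$, (3.8) follows. ∎

## Appendix B. Analysis tools

### B.1. Uniqueness of weak solutions

*Proof of Lemma 2.6(a).* For bounded $f$ that is locally in $\mathcal V$, write $\mathbb Lf=h$ if $\mathcal E(f,G)=-\langle h,G\rangle$ for all compactly supported $G\in\mathcal V$. Let $\rho,\rho'$ be two solutions, and put
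$$W_t=\int_0^t[F(\rho_s)-F(\rho'_s)]\,ds,\qquad A=\|W\|_\infty.$$
Then $\mathbb LW_t=\rho_t-\rho'_t$. It suffices to show $W\le0$, since symmetry then gives $W=0$.

*A cutoff.* Let $\phi(u)=\prod_i\phi_1(u_i)$, where $\phi_1$ is smooth with values in $[0,1]$, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$. The integrals
$$\int_{|u-v|>r}J(u,v)[\phi(v)-\phi(u)]\,dv$$
are bounded uniformly in $u$ and $r$, because the first-order Taylor term on $|v-u|<1$ integrates to zero. For $|u_d|>1$ this holds by radial symmetry. For $|u_d|\le1$ it holds because $\nabla\phi(u)$ is horizontal. Also $[\phi]=0$. So $\mathbb L\phi$ is bounded, and by scaling $\phi_R=\phi(\cdot/R)$ satisfies $\|\mathbb L\phi_R\|_\infty\le CR^{-\gamma}$.

Fix $\varepsilon>0$. By uniform continuity and monotonicity of $F$, we can choose $\kappa>0$ such that, for all large $R$,
$$a-b\le\kappa A+CAR^{-\gamma}\quad\Longrightarrow\quad F(a)-F(b)\le\varepsilon.$$
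Put $U_t=W_t-\varepsilon t-A(1-\phi_R)$ and $B=[-2R,2R]^d$. Then $U_0\le0$, $U_t\le A$, and $U_t\le0$ outside $B$. The function $\mathbb LU_t=\rho_t-\rho_t'+A\mathbb L\phi_R$ is bounded, and
$$\partial_tU_t\le0\quad\text{wherever}\quad\kappa U_t-\mathbb LU_t>0.\tag{B.1}$$

*An obstacle problem.* Let $\mathcal R=(\kappa-\mathbb L)^{-1}$, which preserves positivity. On $L^2(B)$ consider the concave functional
$$I_t(q)=\langle q,U_t\rangle-\tfrac12\langle q,\mathcal Rq\rangle.$$
Let $q_t$ maximize it over the weakly compact set $0\le q\le\bar q:=(\kappa U_t-\mathbb LU_t)_+\mathbf 1_B$, and put $f=\mathcal Rq_t\ge0$. Optimality gives $q_t=\bar q$ on $\{U_t>f\}$ and $q_t=0$ on $\{U_t<f\}$.

The function $G=(U_t-f)_+$ belongs to $\mathcal V$ and vanishes outside $B$. We have
$$\mathcal E(G,G)+\kappa\|G\|_2^2\le\mathcal E(U_t-f,G)+\kappa\langle U_t-f,G\rangle=\langle\kappa U_t-\mathbb LU_t-q_t,G\rangle\le0.$$
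Thus $U_t\le f$ and $\langle q_t,f-U_t\rangle=0$. By concavity, $q_t$ maximizes $I_t$ over *all* nonnegative $q\in L^2(B)$.

*Conclusion.* Let $\mathsf m(t)=I_t(q_t)$. For all $s$ and $t$,
$$\mathsf m(t)-\mathsf m(s)\le\langle q_t,U_t-U_s\rangle.$$
The $q_t$ are uniformly bounded, so $\mathsf m$ is Lipschitz. For almost every $t$, the map $U$ is differentiable in $L^1(B)$, and (B.1) gives $\mathsf m'(t)\le\langle q_t,\partial_tU_t\rangle\le0$.

Since $\mathsf m(0)=0$, we get $I_t(q)\le0$ for all $q\ge0$. Taking for $q$ a small multiple of $(U_t)_+$ shows that $U_t\le0$. Therefore $W_t\le\varepsilon t$ on $[-R,R]^d$. Let $R\to\infty$ and then $\varepsilon\to0$. ∎

### B.2. Stability

*Proof of Lemma 2.6(b).* Let $w^m=F_m(\rho^m)$, let $S(a)=\int_0^aF_m$, and let $\phi\in C_c^\infty(\mathbb R^d)$. By convexity of $S$ and (2.3), for almost every $t>h$,
$$\langle S(\rho^m_t)-S(\rho^m_{t-h}),\phi^2\rangle\le\langle\rho^m_t-\rho^m_{t-h},\phi^2w^m_t\rangle=-\int_{t-h}^t\mathcal E(w_s^m,\phi^2w^m_t)\,ds.$$
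Integrate in $t$, divide by $h$, and let $h\to0$. This gives $\int_0^T\mathcal E(w^m,\phi^2w^m)\,dt\le C$, uniformly in $m$. Since
$$\mathcal E(w,\phi^2w)\ge\mathcal E(\phi w,\phi w)-\|w\|_\infty^2\mathcal E(\phi,\phi),$$
the functions $\phi w^m$ are bounded in $L^2(0,T;\mathcal V)$.

By (2.3), the maps $t\mapsto\langle\rho^m_t,G\rangle$ are then equicontinuous for $G\in\mathcal C$. Along a subsequence, $\rho^m_t\to\rho_t$ weakly-$*$, uniformly in $t$. Along a further subsequence, $w^m\to w$ weakly-$*$ and locally weakly in $L^2(0,T;\mathcal V)$. So (2.3) passes to the limit.

We identify $w$ by Minty's argument. Let $0\le H\in C_c([0,T]\times(\mathbb R^d\setminus\mathbb B))$. By the energy bound, $w^m-w^m*\iota_\varepsilon$ is small in $L^2(\operatorname{supp}H)$ as $\varepsilon\to0$, uniformly in $m$. Spatial mollifications of $H\rho^m$ converge strongly. Hence $\iint H\rho^mw^m\to\iint H\rho w$.

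For each constant $c\in[0,N]$, we have $(\rho^m-c)(w^m-F_m(c))\ge0$. In the limit, $(\rho-c)(w-F(c))\ge0$ almost everywhere. Together with $F(0)\le w\le F(N)$ and the continuity of $F$, this forces $w=F(\rho)$. By part (a), the whole sequence converges. ∎

### B.3. Proof of Proposition 2.9

For $F(\rho)=\rho$, the definition in [CGN] asks that $\rho-\theta\in L^2(0,T;\mathcal H_\star)$ for some $\theta\in(0,N)$. It also asks for the integral equation with the regional fractional Laplacian $\Delta_\star^{\gamma/2}$ of the two half-spaces, tested only against piecewise smooth $G$ with $[G]=0$.

Let $T^0_t$ and $T^1_t$ be the Markov semigroups of the Neumann form and of the Robin form with $\beta=1$. The forms differ, so the semigroups differ at some $t\le T$. By linearity and density, $T^0_tf\ne T^1_tf$ for some $f\in L^2$ with $|f|\le N/2$. Both functions $\rho_t=N/2+T^i_tf$ take values in $[0,N]$ and have the required regularity.

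When $[G]=0$, the Robin term vanishes, so both forms equal the double integral in $\mathcal E(\rho_t,G)$. That integral equals $-\langle\rho_t,\Delta_\star^{\gamma/2}G\rangle$. Indeed, the truncated integrals defining $\Delta_\star^{\gamma/2}G$ are dominated by an integrable function, of order $|u_d|^{1-\gamma}$ near $\mathbb B$. So both functions are weak solutions with initial datum $N/2+f$. ∎

## References

[CGJ] P. Cardoso, P. Gonçalves, B. Jiménez-Oviedo, *Hydrodynamic behavior of long-range symmetric exclusion with a slow barrier: superdiffusive regime*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 25 (2024), 1813–1876.

[CGN] P. Cardoso, P. Gonçalves, G. Nahum, *Derivation of non-polynomial fractional diffusions from the generalized exclusion with a slow barrier*, arXiv:2412.12414.

[CPG] P. Cardoso, R. de Paula, P. Gonçalves, *Derivation of the fractional porous medium equation from a microscopic dynamics*, Nonlinearity 36 (2023).

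[DEJ] F. del Teso, J. Endal, E. R. Jakobsen, *Uniqueness and properties of distributional solutions of nonlocal equations of porous medium type*, arXiv:1507.04659.

[F] J. Fritz, *On the diffusive nature of entropy flow in infinite systems: remarks to a paper by Guo–Papanicolaou–Varadhan*, Comm. Math. Phys. 133 (1990).

[G] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[GMP] G. Grillo, M. Muratori, F. Punzo, *Uniqueness of very weak solutions for a fractional filtration equation*, arXiv:1905.07717.

[GNS] P. Gonçalves, G. Nahum, M. Simon, *From exclusion to slow and fast diffusion*, Electron. J. Probab. 28 (2023).

[GPV] M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan, *Nonlinear diffusion limit for a system with nearest neighbor interactions*, Comm. Math. Phys. 118 (1988).

[GS] N. Guillen, R. W. Schwab, *Aleksandrov–Bakelman–Pucci type estimates for integro-differential equations*, Arch. Ration. Mech. Anal. 206 (2012).

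[J] M. Jara, *Hydrodynamic limit of particle systems with long jumps*, arXiv:0805.1326.

[KL] C. Kipnis, C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.

[L] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.

[N] G. S. Nahum, *Hydrodynamic limit with a Weierstrass-type result*, arXiv:2601.10568.
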